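# A short proof of the shape theorem for the critical IPDSAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona and Pétrélis proved that the critical interacting partially directed self-avoiding walk (IPDSAW), rescaled by $L^{2/3}$ horizontally and $L^{1/3}$ vertically, converges to a random set built from two Brownian motions. We give a short, self-contained proof that uses no excursion or renewal theory. The key step is a simple recursion showing that the endpoint and the absolute area of an $n$-step random walk take any prescribed pair of values with probability $O(n^{-2})$.

## 1. Statement and background

Let $\Omega_L$ be the set of $L$-step self-avoiding paths $w$ in $\mathbb Z^2$ that start at the origin, use the steps $\uparrow,\downarrow,\rightarrow$, and end with $\rightarrow$. Let $H(w)$ count the *self-touchings* of $w$, that is, the pairs of non-consecutive vertices at distance one. The IPDSAW [ZL] is the law $P_L(w)=e^{\beta H(w)}/Z_L$ on $\Omega_L$.

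Throughout, $\beta=\beta_c$ is the critical point [BGW, NP]. It is the unique $\beta>0$ for which
$$\mu(k)=e^{-\beta-\beta|k|/2},\qquad k\in\mathbb Z,$$
is a probability distribution. Let $\sigma^2$ be the variance of $\mu$. For $w$ with law $P_L$, let $S_L$ be the image of $\bigcup_i\big(w_i+[-\frac12,\frac12]^2\big)$ under $(x,y)\mapsto(x/L^{2/3},y/L^{1/3})$.

Let $B$ and $D$ be independent Brownian motions of variances $\sigma^2$ and $\sigma^2/4$. Put $A_t=\int_0^t|B_u|\,du$, let $s\mapsto\tau_s$ be the inverse of $A$, and write $\tau=\tau_1$.

**Theorem 1 (shape theorem).** *As $L\to\infty$, $S_L$ converges in law, for the Hausdorff distance, to*
$$\mathcal S(B,D)=\Big\{(x,y):\ 0\le x\le\tau,\ \ |y-D_x|\le\tfrac12|B_x|\Big\},$$
*where $B$ is conditioned on $B_\tau=0$.*

**The conditioning.** Conditioning on $B_\tau=0$ means conditioning on $|B_\tau|\le\varepsilon$ and letting $\varepsilon\downarrow0$. We prove that this limit exists. Appendix B checks that it agrees with the Bessel-bridge description used by Carmona and Pétrélis.

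The limit is explicit. Write $X=(B,D)$ and $X^{[t]}=(t^{-1/2}X_{tu})_{0\le u\le1}$. The latter belongs to $\mathcal C=C([0,1],\mathbb R^2)$, which carries the supremum norm. The pair $(\tau,X^{[\tau]})$ encodes $X$ up to time $\tau$. Let $b_u=B_u-uB_1$ be the Brownian bridge and let $\alpha=\int_0^1|b_u|\,du$. We show that the conditioned law of $(\tau,X^{[\tau]})$ is the probability $\nu$ on $(0,\infty)\times\mathcal C$ given by
$$\int\Phi\,d\nu=\frac{\mathbf E\big[\alpha^{-1/3}\,\Phi\big(\alpha^{-2/3},(b,D)\big)\big]}{\mathbf E[\alpha^{-1/3}]}.\tag{1}$$
So the conditioned $B$ is a Brownian bridge, biased by its area to the power $-1/3$ and rescaled to have area one.

**The variance of $D$.** Theorem 1 is Theorem A of [CP2], whose arXiv version prints the variance of $D$ as $\sigma^2$. This is a misprint: the centre-of-mass walk defined there has increments $\pm U_i/2$, where $U_i$ has law $\mu$. The missing factor $1/4$ appears in the later survey [CNPT], although the two variances are listed there in reverse order. The set $\mathcal S(B,D)$ determines the quadratic variation of $D$, so only one normalisation can be correct.

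### Previous work

The only earlier proof I know is that of Carmona and Pétrélis [CP2], a 56-page paper that also needs the companion paper [CP3]. It builds on the random walk representation of Nguyen and Pétrélis [NP], on the local limit theorem for excursion areas of Denisov, Kolb and Wachtel [DKW], and on renewal estimates from [CP1].

That proof cuts the walk into excursions and establishes an invariance principle for an excursion conditioned on its area. It then controls the centre of mass over all the small excursions, reassembles the large ones along a stable regenerative set, and inverts a time change.

### What is new

The proof below needs none of those steps. Of those ingredients it keeps only the representation of [NP], which we rederive.

* Lemma 2 bounds the point probabilities of the endpoint and *absolute* area of the whole walk by $Cn^{-2}$. To my knowledge, the recursion that proves it is new.
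* This bound turns Donsker's theorem into a local limit theorem carrying an arbitrary Lipschitz functional of the path (Proposition 3). The centre of mass therefore needs no separate estimate.
* Summing over the width of the polymer gives Theorem 1, together with formula (1).

Lemma 2 and Proposition 3 hold for every centred integer-valued walk with span one and finite variance.

Two devices are borrowed. Dropping a sign constraint on a short time window, so that a classical local limit theorem applies, comes from [DW, DKW] and is also used in [CP3]. Identity (11) is a random Brownian scaling identity of the kind studied by Pitman and Yor [PY].

## 2. Two classical facts

Let $U_1,U_2,\dots$ be i.i.d., integer-valued and centred, with variance $\sigma^2\in(0,\infty)$. Assume that they have span one, meaning that their characteristic function satisfies $|\varphi(u)|<1$ for $0<|u|\le\pi$. The law $\mu$ has these properties. Put
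$$V_i=V_0+\sum_{j=1}^iU_j,\qquad M_i=\frac12\sum_{j=1}^i(-1)^{j-1}U_j,\qquad G_n=\sum_{i=1}^n|V_i|.$$
Under $\mathbf P_x$ we have $V_0=x$, and $\mathbf P=\mathbf P_0$. Let $X^n\in\mathcal C$ be the linear interpolation of $i/n\mapsto(V_i,M_i)/\sqrt n$. Constants $C$ depend only on the step law and may change from line to line.

**Donsker's theorem.** Under $\mathbf P$, $X^n$ converges in law to $X=(B,D)$ in $\mathcal C$.

Indeed, the odd-indexed and the even-indexed increments form two independent walks. After rescaling they converge to independent Brownian motions of variance $\sigma^2/2$. The processes $V$ and $2M$ are their sum and difference, so the limits are independent and each has variance $\sigma^2$.

**The local limit theorem for the signed area.** Let
$$p_m(y,k)=\mathbf P(V_m=y,\ V_1+\dots+V_m=k),$$
and let $\gamma_t$ be the density of the Gaussian vector $(B_t,\int_0^tB_u\,du)$. Then
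$$\sup_{y,k\in\mathbb Z}\big|m^2p_m(y,k)-\gamma_1(y/m^{1/2},k/m^{3/2})\big|\longrightarrow0\qquad(m\to\infty).\tag{2}$$
In particular $p_m\le Cm^{-2}$. This is a standard Fourier computation (compare [CD, Proposition 2.3]), which we include in Appendix A.

## 3. A uniform bound

For integers $y,k$, write
$$\mathcal E=\{V_n=y,\ G_n=k\},\qquad Q_n=\sup_{x,y,k}\mathbf P_x(\mathcal E).$$
A *window* is a set of integers $I=(r,r+m]\subset(0,n]$. Let $\mathcal F_I$ be generated by the increments $U_i$ with $i\notin I$. Let $J_I$ be the event that $V\ge0$ throughout $I$ or $V\le0$ throughout $I$. We claim that
$$\mathbf P_x(\mathcal E\mid\mathcal F_I)\le Q_m,\tag{3}$$
$$\mathbf P_x(\mathcal E\cap J_I\mid\mathcal F_I)\le2\max p_m\le Cm^{-2}.\tag{4}$$

The increments outside $I$ determine $V_0,\dots,V_r$. On $\{V_n=y\}$ they also determine $V_i=y-U_{i+1}-\dots-U_n$ for $i\ge r+m$. So, given $\mathcal F_I$, the event $\mathcal E$ prescribes the endpoint and the absolute area $\sum_{i\in I}|V_i|$ of an $m$-step walk started at $V_r$. This gives (3). On $J_I$ the absolute area equals $\pm\sum_{i\in I}V_i$, which gives (4).

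The argument also works when $k$ is an $\mathcal F_I$-measurable random variable. Taking expectations in (3) shows that $Q_n$ is non-increasing.

**Lemma 2.** *We have $Q_n\le Cn^{-2}$. Moreover, for $n\ge2$ and all $y,k$,*
$$n^2\,\mathbf P(V_n=y,\ G_n=k)\le C\min(1,\,n^3/k^2).\tag{5}$$

*Proof.* There is $\rho<1$ such that $\mathbf P_x(J_{(m,2m]})\ge1-\rho$ for all $x\in\mathbb Z$ and $m\ge1$. Indeed, for $x\ge0$ this probability is at least $\mathbf P(V_i\ge0\text{ for }m<i\le2m)$. The latter is positive for each $m$, and by Donsker's theorem its lower limit is at least $\mathbf P(\min_{[1,2]}B>0)>0$. The case $x\le0$ is treated in the same way.

Take $n=(2j+1)m$ and consider the $j$ windows
$$(m,2m],\quad(3m,4m],\quad\dots,\quad((2j-1)m,2jm].$$
By (4), the probability that $\mathcal E$ occurs and $V$ keeps its sign on at least one of them is at most $Cjm^{-2}$.

By the Markov property, the event that $V$ keeps its sign on none of them has probability at most $\rho^j$. This event does not depend on the last $m$ increments, so we may apply (3) with $I=(n-m,n]$. Adding the two cases gives
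$$\boxed{\,Q_{(2j+1)m}\le Cj\,m^{-2}+\rho^jQ_m.\,}$$
Fix $j\ge1$ so large that $\lambda=2j+1$ satisfies $\lambda^2\rho^j\le\frac12$. Then $q_m=m^2Q_m$ satisfies $q_{\lambda m}\le Cj\lambda^2+\frac12q_m$. Hence $q_m$ is bounded along the powers of $\lambda$. Since $Q$ is non-increasing, $Q_n\le Cn^{-2}$ for all $n$.

For (5) we may assume $k>0$. Let $h=\lfloor n/2\rfloor$. If $G_n=k$, then $\max_{i\le n}|V_i|\ge k/n$, so
$$\max_{i\le h}|V_i|\ge\frac k{2n}\qquad\text{or}\qquad\max_{h<i\le n}|V_i-V_h|\ge\frac k{2n}.$$
By Kolmogorov's inequality, each of these events has probability at most $4\sigma^2n^3/k^2$. Each depends only on the increments in one half of $(0,n]$. Applying (3) with $I$ equal to the other half gives $\mathbf P(\mathcal E)\le8\sigma^2n^3k^{-2}Q_h$, and (5) follows. ∎

## 4. A local limit theorem for the absolute area

**Proposition 3.** *Let $F:\mathcal C\to[0,1]$ be 1-Lipschitz. The measure $\mathbf E[F(X);\,(B_1,A_1)\in\cdot\,]$ on $\mathbb R^2$ has a continuous density $g_F$, which satisfies*
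$$0\le g_F(v,a)\le C\min(1,a^{-2}).\tag{6}$$
*Whenever integers $n,y,k$ vary so that $n\to\infty$, $y/\sqrt n\to v$ and $k/n^{3/2}\to a$,*
$$n^2\,\mathbf E\big[F(X^n);\ V_n=y,\ G_n=k\big]\longrightarrow g_F(v,a).\tag{7}$$

*Proof.* Fix $0<\delta<\frac14$. Let $I=(r,r+m]$, where $r=\lfloor n/4\rfloor$ and $m=\lfloor\delta n\rfloor$. Let $\eta=\operatorname{sgn}V_r$, with $\operatorname{sgn}0=1$. We make two changes on this window.

* Let $\tilde G_n$ be $G_n$ with $|V_i|$ replaced by $\eta V_i$ for $i\in I$. Put $\tilde{\mathcal E}=\{V_n=y,\ \tilde G_n=k\}$.
* Let $\hat V$ and $\hat X^n$ be built like $V$ and $X^n$, with $U_i$ replaced by $0$ for $i\in I$.

Similarly, let $\hat X=(\hat B,\hat D)$ be $X$ with its increments on $[\frac14,\frac14+\delta]$ set to zero.

*Step 1: the changes cost little.* Put $\Delta_n=\|X^n-\hat X^n\|=\max_{i\in I}|X^n(i/n)-X^n(r/n)|$. If $\Delta_n<|V_r|/\sqrt n$, then $V$ has sign $\eta$ throughout $I$, so $\tilde G_n=G_n$. Therefore
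$$\big|F(X^n)\mathbf 1_{\mathcal E}-F(\hat X^n)\mathbf 1_{\tilde{\mathcal E}}\big|\le\xi_n\,(\mathbf 1_{\mathcal E}+\mathbf 1_{\tilde{\mathcal E}}),\qquad \xi_n=\min(\Delta_n,1)+\mathbf 1_{\{\Delta_n\ge|V_r|/\sqrt n\}}.$$
Both $\xi_n$ and $\tilde G_n-G_n$ depend only on the first $\lfloor n/2\rfloor$ increments. Apply (3) to the window $(\lfloor n/2\rfloor,n]$ and use Lemma 2. The expectation of the right-hand side is then at most $Cn^{-2}\,\mathbf E\xi_n$.

With $\Delta=\|X-\hat X\|$, Donsker's theorem gives
$$\limsup_n\mathbf E\xi_n\le e(\delta):=\mathbf E\min(\Delta,1)+\mathbf P(\Delta\ge|B_{1/4}|).$$
Since $X$ is continuous and $B_{1/4}\ne0$ almost surely, $e(\delta)\to0$ as $\delta\to0$.

*Step 2: the changed quantity converges.* On $\{V_n=y\}$ we have
$$\tilde G_n=R_n+\eta\sum_{i\in I}(V_i-V_r),\qquad R_n=\sum_{i=1}^{r+m}|\hat V_i|+\sum_{i=r+m+1}^n|\hat V_i+y-\hat V_n|.$$
Also, $V_n=y$ means exactly that $V_{r+m}-V_r=y-\hat V_n$. The variables $\hat X^n$, $\eta$ and $R_n$ are $\mathcal F_I$-measurable. Conditioning on $\mathcal F_I$ therefore gives
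$$\mathbf E\big[F(\hat X^n);\tilde{\mathcal E}\big]=\mathbf E\Big[F(\hat X^n)\,p_m\big(y-\hat V_n,\ \eta(k-R_n)\big)\Big].$$
By (2) and Brownian scaling, $n^2p_m(y',k')-\gamma_\delta(y'/n^{1/2},k'/n^{3/2})\to0$ uniformly in $y',k'$. The function $\gamma_\delta$ is bounded and continuous, and $B_{1/4}\ne0$ almost surely. So Donsker's theorem gives
$$n^2\,\mathbf E\big[F(\hat X^n);\tilde{\mathcal E}\big]\longrightarrow g^\delta(v,a):=\mathbf E\Big[F(\hat X)\,\gamma_\delta\big(v-\hat B_1,\ \operatorname{sgn}(B_{1/4})(a-R)\big)\Big],$$
where
$$R=\int_0^{1/4+\delta}|\hat B_u|\,du+\int_{1/4+\delta}^1|\hat B_u+v-\hat B_1|\,du.$$
By dominated convergence, $g^\delta$ is continuous.

*Step 3: let $\delta\to0$.* Steps 1 and 2 give
$$\limsup\big|n^2\,\mathbf E[F(X^n);\mathcal E]-g^\delta(v,a)\big|\le Ce(\delta),$$
with $C$ independent of $\delta,v,a$. Hence $\sup|g^\delta-g^{\delta'}|\le Ce(\delta)+Ce(\delta')$. So $g^\delta$ converges uniformly to a continuous function $g_F$, and (7) holds. The bound (6) follows from (5) and (7).

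It remains to identify $g_F$. For $\psi\in C_c(\mathbb R^2)$, consider
$$\mathbf E\big[F(X^n)\,\psi(V_n/n^{1/2},G_n/n^{3/2})\big].$$
By Donsker's theorem this tends to $\mathbf E[F(X)\psi(B_1,A_1)]$. Splitting according to the value of $(V_n,G_n)$ writes it as a Riemann sum with cells of area $n^{-2}$. By (5), (7) and bounded convergence, it also tends to $\iint\psi\,g_F$. Thus $g_F$ is the required density. ∎

## 5. Proof of Theorem 1

From now on the $U_i$ have law $\mu$. Let $f:(0,\infty)\to[0,1]$ be continuous and let $F$ be as in Proposition 3. Define
$$\Lambda(f,F)=\int_0^\infty f(t)\,g_F(0,t^{-3/2})\,\frac{dt}{t^2}=\frac23\int_0^\infty f(a^{-2/3})\,g_F(0,a)\,\frac{da}{a^{1/3}}.$$
This is finite by (6). We show that the polymer and the conditioned Brownian motion both lead to this integral.

### Step 1: $\Lambda$ is a multiple of $\nu$

Put $b^v_u=b_u+uv$. The pair $(b,D)$ is independent of $B_1$. So for $\psi\in C_c(\mathbb R)$ and almost every $v$,
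$$\int\psi(a)\,g_F(v,a)\,da=\frac{e^{-v^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}\ \mathbf E\Big[F(b^v,D)\,\psi\Big(\int_0^1|b^v_u|\,du\Big)\Big].$$
Both sides are continuous in $v$, so the identity holds at $v=0$. There it is an equality of two finite measures in $a$, and so it extends to all Borel $\psi\ge0$. Consequently
$$\Lambda(f,F)=\kappa\int f\otimes F\,d\nu,\qquad\kappa=\Lambda(1,1)=\frac{2\,\mathbf E[\alpha^{-1/3}]}{3\sigma\sqrt{2\pi}}\in(0,\infty).\tag{8}$$
In particular, (1) defines a probability measure.

### Step 2: the polymer converges to $\nu$

We first derive the representation of [NP]. Suppose that $w\in\Omega_L$ occupies $n$ columns. For $1\le i\le n$, let $l_i$ be its signed vertical displacement in column $i-1$, and put $l_0=0$. The integers $l_i$ determine $w$. The only constraints on them are $l_n=0$ and $\sum_i|l_i|=L+1-n$.

The stretches $l_{i-1}$ and $l_i$ create $\min(|l_{i-1}|,|l_i|)$ self-touchings if they have opposite signs, and none otherwise. In both cases the number is $\frac12(|l_{i-1}|+|l_i|-|l_{i-1}+l_i|)$.

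Set $V_i=(-1)^{i-1}l_i$, so that $U_i=(-1)^{i-1}(l_{i-1}+l_i)$. Summing over $i$ gives
$$H(w)=L+1-n-\frac12\sum_{i=1}^n|U_i|,\qquad\text{that is,}\qquad e^{\beta H(w)}=e^{\beta(L+1)}\prod_{i=1}^n\mu(U_i).$$
Let $N$ be the number of columns of $w$. Put $T_L=N/L^{2/3}$, and let $X^N\in\mathcal C$ be built from these $U_i$ as in Section 2. Writing $E_L$ for expectation under $P_L$, we have shown that
$$\frac{Z_L}{e^{\beta(L+1)}}\,E_L\big[f(T_L)F(X^N)\big]=\sum_{n\ge1}f\Big(\frac n{L^{2/3}}\Big)\,\mathbf E\big[F(X^n);\ V_n=0,\ G_n=L+1-n\big].\tag{9}$$
The terms with $n=1$ or $n>L+1$ vanish.

Multiply (9) by $L^{2/3}$. The right-hand side becomes $\int_0^\infty h_L(t)\,dt$, where $h_L(t)$ is $L^{4/3}$ times the term with $n=\lceil tL^{2/3}\rceil$. For fixed $t>0$ we have $n/L^{2/3}\to t$ and $(L+1-n)/n^{3/2}\to t^{-3/2}$. So (7) gives
$$h_L(t)\longrightarrow t^{-2}f(t)\,g_F(0,t^{-3/2}).$$
By (5), $h_L(t)\le Ct^{-2}$ for all $t$. For $t\le1$ and large $L$, we have $n\le2L^{2/3}$ and $L+1-n\ge L/2$, so (5) also gives $h_L(t)\le CL^{4/3}n/L^2\le C$. By dominated convergence, $\int h_L\to\Lambda(f,F)$.

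Taking $f=F=1$ gives $Z_L\sim\kappa\,e^{\beta(L+1)}L^{-2/3}$, which recovers the order of decay found in [CP1]. Dividing by this and using (8), we get
$$E_L[f(T_L)F(X^N)]\longrightarrow\int f\otimes F\,d\nu.$$
Both marginals thus converge, so the pair $(T_L,X^N)$ is tight. The products $f\otimes F$ determine a law on $(0,\infty)\times\mathcal C$. Hence
$$(T_L,X^N)\ \text{ converges in law to }\ \nu.\tag{10}$$

### Step 3: $\nu$ is the conditioned Brownian law

Let $\Phi\ge0$ be measurable on $\mathcal C$. By Brownian scaling, the law of $X^{[\tau_s]}$ does not depend on $s>0$. Average over $s\in(0,1)$, substitute $s=A_t$, and use scaling again:
$$\begin{aligned}\mathbf E\,\Phi(X^{[\tau]})&=\mathbf E\int_0^1\Phi(X^{[\tau_s]})\,ds=\int_0^\infty\mathbf E\big[\Phi(X^{[t]})\,|B_t|;\ A_t\le1\big]\,dt\\&=\int_0^\infty\sqrt t\ \mathbf E\big[\Phi(X)\,|B_1|;\ t^{3/2}A_1\le1\big]\,dt=\frac23\,\mathbf E\Big[\Phi(X)\frac{|B_1|}{A_1}\Big].\end{aligned}\tag{11}$$
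If the first coordinate of $X^{[\tau]}$ has endpoint $v$ and absolute area $a$, then $\tau=a^{-2/3}$ and $B_\tau=va^{-1/3}$. Apply (11) and Proposition 3, and substitute $v=\varepsilon za^{1/3}$:
$$\begin{aligned}\varepsilon^{-2}\,\mathbf E\big[f(\tau)F(X^{[\tau]});\ |B_\tau|\le\varepsilon\big]&=\frac2{3\varepsilon^2}\int_0^\infty\!\!\int_{|v|\le\varepsilon a^{1/3}}f(a^{-2/3})\,\frac{|v|}a\,g_F(v,a)\,dv\,da\\&=\frac23\int_0^\infty\!\!\int_{-1}^1f(a^{-2/3})\,|z|\,g_F(\varepsilon za^{1/3},a)\,dz\,\frac{da}{a^{1/3}}.\end{aligned}$$
By (6) and the continuity of $g_F$, this tends to $\Lambda(f,F)$ as $\varepsilon\downarrow0$. Divide by the case $f=F=1$. As in Step 2, the law of $(\tau,X^{[\tau]})$ given $|B_\tau|\le\varepsilon$ converges to $\nu$.

### Step 4: from paths to sets

For $t>0$ and $\omega=(\omega_1,\omega_2)\in\mathcal C$, let
$$\Sigma(t,\omega)=\Big\{\big(tu,\ \sqrt t\,(\omega_2(u)+\theta\,\omega_1(u))\big):\ 0\le u\le1,\ |\theta|\le\tfrac12\Big\}.$$
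The map $\Sigma$ is continuous for the Hausdorff distance, and $\Sigma(\tau,X^{[\tau]})=\mathcal S(B,D)$. By (10) and Step 3, $\Sigma(T_L,X^N)$ converges in law to the set in Theorem 1.

In terms of the stretches, $M_i=l_1+\dots+l_{i-1}+\frac12l_i$. So the sites of $w$ in column $i-1$ are those whose height lies in
$$\big[M_i-\tfrac12|V_i|,\ M_i+\tfrac12|V_i|\big].$$
This interval, divided by $L^{1/3}$, is the vertical section of $\Sigma(T_L,X^N)$ at abscissa $i/L^{2/3}$. Allowing for the unit squares and the linear interpolation,
$$d_{\mathrm{Haus}}\big(S_L,\ \Sigma(T_L,X^N)\big)\le L^{-1/3}\Big(2+\max_{i\le N}|U_i|\Big).$$
Finally, $L^{-1/3}\max_{i\le N}|U_i|$ is at most $\sqrt{T_L}$ times the modulus of continuity of $X^N$ at scale $1/N$. By (10), $T_L$ and $X^N$ are tight and $N\to\infty$ in probability. So the Hausdorff distance above tends to $0$ in probability. This proves Theorem 1. ∎

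## Appendix A. Proof of (2)

The vector $(V_m,\,V_1+\dots+V_m)$ has characteristic function $\chi_m(s,t)=\prod_{j=1}^m\varphi(s+jt)$. Our assumptions give $|\varphi(u)|\le e^{-c(1-\cos u)}$ for some $c>0$. Hence
$$|\chi_m(s,t)|\le\exp\big(-cm\,(1-d_m(t)\cos s')\big),$$
where
$$s'=s+\tfrac{m+1}2t,\qquad d_m(t)=\frac1m\sum_{j=1}^m\cos\big((j-\tfrac{m+1}2)t\big)=\frac{\sin(mt/2)}{m\sin(t/2)}.$$
Let $m\ge2$. By periodicity, we may write the Fourier inversion formula for $p_m$ over the domain $|t|\le\pi$, $|s'|\le\pi$.

If $\pi/m\le|t|\le\pi$, then $|d_m(t)|\le\big(m\sin\frac\pi{2m}\big)^{-1}\le1/\sqrt2$. This region contributes an amount exponentially small in $m$.

If $|t|\le\pi/m$, all the angles in the sum defining $d_m$ lie in $[-\frac\pi2,\frac\pi2]$. Hence $0\le d_m(t)\le1-c_1m^2t^2$, and
$$1-d_m(t)\cos s'\ge\max\big(1-d_m(t),\ \min(1,1-\cos s')\big)\ge c_2(s'^2+m^2t^2)\ge c_3(s^2+m^2t^2),$$
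where $c_1,c_2,c_3$ are positive absolute constants.

Substitute $s=\zeta_1m^{-1/2}$ and $t=\zeta_2m^{-3/2}$. On this second region, $|\chi_m|\le e^{-cc_3|\zeta|^2}$. By Donsker's theorem, $\chi_m$ converges pointwise in $\zeta$ to the characteristic function of $\gamma_1$. By dominated convergence, its restriction to the region converges in $L^1(\mathbb R^2)$. Fourier inversion now gives (2), uniformly in $y$ and $k$. ∎

## Appendix B. The two descriptions of the conditioning agree

Let $Y_s=|B_{\tau_s}|$. By Itô's formula, $W=\frac4{9\sigma^2}|B|^3$ has drift $\frac43\,dA$ and quadratic variation $4W\,dA$. So $\frac2{3\sigma}Y^{3/2}$ is a Bessel process of dimension $4/3$.

In [CP2, CP3], conditioning on $B_\tau=0$ means replacing this process by the Bessel bridge from $0$ to $0$ on $[0,1]$. One then recovers $|B|$ from $Y$ through $\tau_s=\int_0^sdu/Y_u$.

The law of a Bessel bridge is weakly continuous in its endpoint [RY, Chapter XI, §3]. So this law of $Y$ is the weak limit, as $\varepsilon\downarrow0$, of the law of $Y$ given $|B_\tau|\le\varepsilon$.

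By (1), the zero set of $B$ has Lebesgue measure zero $\nu$-almost surely. For such a path $A$ is strictly increasing, so the map $(\tau,X^{[\tau]})\mapsto Y$ is continuous there, and $\tau_s=\int_0^sdu/Y_u$ holds. By Step 3 of Section 5 and the continuous mapping theorem, $Y$ has the Bessel-bridge law under $\nu$, and it determines $\tau$ and $|B|$ by the same formula. In both descriptions $D$ is an independent Brownian motion. The two limiting sets therefore have the same law.
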